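\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fMo}{\mathfrak{M}^{\mathrm{or}}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wh}[1]{\widehat{#1}}
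\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\cs}{\mathbin{\#}}

\title[Fundamental Groups of Moduli Spaces of Metrics]{Fundamental Groups of Moduli Spaces of Metrics: Positive Scalar Curvature in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that the moduli space of positive scalar curvature metrics on a closed orientable $3$-manifold is empty or simply connected. It need not be $2$-connected, and orientability cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected smooth $3$-manifold, and let $\cR(M)$ be its space of Riemannian metrics, with the $C^\infty$ topology. Let $\cR^+(M)\subset\cR(M)$ be the open subset of metrics with positive scalar curvature (\emph{psc metrics} for short). The diffeomorphism group acts on both spaces, and the quotient
$$\fM(M):=\cR^+(M)/\Diff(M)$$
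is called the \emph{moduli space} of psc metrics on $M$. When $M$ is orientable we also set $\fMo(M):=\cR^+(M)/\Diff^+(M)$, where $\Diff^+(M)$ is the subgroup preserving orientation. By Perelman's work \cite{Pe} and the surgery theorem \cite{GL}, an orientable $M$ carries a psc metric exactly when it is a connected sum of spherical space forms and copies of $S^1\times S^2$.

For orientable $M$, Marques \cite{Mar} proved that $\fM(M)$ is path-connected when it is non-empty. His theorem has been extended to open manifolds (see \cite{BBMM}) and to manifolds with boundary (see \cite{CaLi}). In high dimensions, by contrast, moduli spaces of psc metrics can have non-trivial higher homotopy groups (see \cite{BHSW}). Bamler and Kleiner \cite{BK} later showed that $\cR^+(M)$ itself is empty or contractible, and Chow and Li \cite{ChLi} proved an equivariant version of this.

These results do not determine the homotopy groups of the moduli space. The action of $\Diff(M)$ is not free, and the mapping class group of a connected sum is usually infinite. To our knowledge, the next question after Marques's theorem, whether $\fM(M)$ is simply connected, has remained open. We answer it for all orientable $M$.

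\begin{theorem}\label{thm:main}
Let $M$ be a closed connected orientable $3$-manifold that admits a psc metric. Then $\fM(M)$ and $\fMo(M)$ are simply connected.
\end{theorem}

For $\fM(M)$, the conclusion cannot be strengthened to $2$-connectedness, and the hypothesis of orientability is needed.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item Let $k\geq 3$, let $\ell_1,\dots,\ell_k$ be distinct primes congruent to $1$ modulo $4$, and choose $q_i$ with $q_i^2\equiv-1 \pmod{2\ell_i}$. If
$$M=L(2\ell_1,q_1)\cs\cdots\cs L(2\ell_k,q_k),$$
then $\pi_2(\fM(M))$ surjects onto $(\Z/2)^{k!/2-1}$.
\item Let $P$ be the Poincar\'e homology sphere. If
$$M=L(5,2)\cs P\cs(\RP^2\times S^1),$$
then $\fM(M)$ is non-empty and path-connected, and $\pi_1(\fM(M))$ surjects onto $\Z/2$.
\end{enumerate}
\end{theorem}

For instance, the moduli space of $L(10,3)\cs L(26,5)\cs L(34,13)$ is simply connected but not contractible.

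We deduce Theorem \ref{thm:main} from a statement about the mapping class groups $\Mod(M):=\pi_0\Diff(M)$ and $\Mod^+(M):=\pi_0\Diff^+(M)$. By a \emph{half-turn} we mean an orientation-preserving diffeomorphism of order two that has a fixed point.

\begin{theorem}\label{thm:gen}
Let $M$ be as in Theorem \ref{thm:main}. Then $\Mod^+(M)$ is generated by half-turns. If $M$ has an orientation-reversing diffeomorphism, then it has one of order four.
\end{theorem}

The same deduction applies to the moduli space of all metrics, known in general relativity as superspace (see \cite{Fi}).

\begin{corollary}\label{cor:super}
For $M$ as in Theorem \ref{thm:main}, the space $\cR(M)/\Diff(M)$ is simply connected.
\end{corollary}

\begin{remark}
To pass from Theorem \ref{thm:gen} to Theorem \ref{thm:main}, we lift loops from the orbit space and then show that each generator dies in the quotient. This method is due to Armstrong \cite{Ar}. Maclachlan \cite{Mac} used it to prove that the moduli space of Riemann surfaces is simply connected. The lifting of paths through slices is arranged as in the treatment of character varieties by Biswas, Lawton and Ramras \cite[Lemma 2.1]{BLR}.
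\end{remark}

\begin{remark}
The standard generators of $\Mod^+(M)$ need not be represented by periodic maps. For example, Chen and Tshishiku \cite{CT} showed that a non-trivial group of sphere twists can be realized by diffeomorphisms only when $M$ is a connected sum of lens spaces and copies of $S^1\times S^2$. We will write twists and slides as products of pairs of half-turns that cancel on the rest of the manifold.
\end{remark}

\section{Proof of Main Theorem}

We use Ebin's slice theorem \cite{Eb} (see also \cite{CK}) in the following form. Let $g\in\cR(M)$ and let $I_g$ be its isometry group, a compact Lie group. Then $g$ lies in arbitrarily small $I_g$-invariant subsets $V\subset \cR(M)$, called \emph{slices}, such that:
\begin{itemize}
\item $V$ is equivariantly homeomorphic to a convex set in a linear representation of $I_g$ on a Fr\'echet space, with $g$ corresponding to $0$;
\item every diffeomorphism $\varphi$ with $\varphi V\cap V\neq\emptyset$ lies in $I_g$;
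\item for each open subgroup $D\subset\Diff(M)$, the map $V/(I_g\cap D)\to\cR(M)/D$ is an open embedding.
\end{itemize}
In particular our orbit spaces are locally contractible. They are also metrizable (see \cite{Fi, Bo}).

\begin{lemma}\label{lem:lift}
Let $D\subset\Diff(M)$ be an open subgroup and let $U\subset\cR(M)$ be a simply connected $D$-invariant open set. Suppose that $\pi_0(D)$ is generated by elements of $D$ that each fix a point of $U$. Then $U/D$ is simply connected.
\end{lemma}

\begin{proof}
Let $q\colon U\to U/D$ be the projection and fix $g_0\in U$. For $\varphi\in D$, choose a path $c$ in $U$ from $g_0$ to $\varphi g_0$, and let $\lambda(\varphi)\in\pi_1(U/D,q(g_0))$ be the class of $q\circ c$. Since $U$ is simply connected, $\lambda$ is a well-defined homomorphism.

If $\varphi$ is isotopic to the identity, then $c$ can be chosen inside one orbit, so $\lambda(\varphi)=1$. If $\varphi$ fixes $g\in U$, choose a path $a$ from $g_0$ to $g$ and let $c$ be $a$ followed by the reverse of $\varphi a$. Then $q\circ c$ is null-homotopic. So $\lambda$ is trivial.

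It remains to see that $\lambda$ is onto. Subdivide a loop in $U/D$ so that each piece lies in the image of a slice contained in $U$. Paths lift through the orbit map of a compact Lie group \cite[Theorem II.6.2]{Br}, so each piece lifts to its slice. After translation by elements of $D$, these lifts join up to a path from $g_0$ to some $\varphi g_0$.
\end{proof}

Let $\cP$ be the class of closed oriented $3$-manifolds all of whose components are connected sums of spherical space forms and copies of $S^1\times S^2$. For connected $M\in\cP$ we have two facts:
\begin{itemize}
\item $\cR^+(M)$ is contractible \cite[Theorem 1.1]{BK};
\item for each finite subgroup of $\Diff(M)$, the invariant psc metrics form a non-empty contractible space \cite[Theorem 1.1]{ChLi}.
\end{itemize}
Thus every periodic diffeomorphism fixes a point of $\cR^+(M)$. (The periodic maps built below come from isometries by equivariant $0$-surgeries, so for them this also follows from the equivariant surgery theorem \cite{Ha}.) By Lemma \ref{lem:lift}, Theorem \ref{thm:gen} therefore implies Theorem \ref{thm:main}. It also implies Corollary \ref{cor:super}, since $\cR(M)$ is convex.

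The rest of this section proves Theorem \ref{thm:gen}. Fix a connected $M\in\cP$, and let $N\subset\Mod^+(M)$ be the subgroup generated by half-turns. It is a normal subgroup, and we must show that it is everything.

A \emph{ball} in a $3$-manifold is an embedding $e$ of the closed unit ball $B\subset\R^3$. Equations between balls are understood to hold on a slightly larger ball, so that the maps glued together below are smooth. By the disc theorem, two finite families of disjoint balls in a connected oriented manifold are ambient isotopic if corresponding balls have the same orientation. In a connected non-orientable manifold, any two balls are ambient isotopic.

Suppose that diffeomorphisms $f,f'$ of two manifolds satisfy $fe=eT$ and $f'e'=e'T$ for balls $e,e'$ and one matrix $T\in\Or(3)$. Then $f$ and $f'$ combine to a diffeomorphism of the connected sum. Replacing $e'$ by $e'\circ(-\id)$ reverses its orientation and preserves the equation, so the summands may be given any orientations.

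Put $\rho=\mathrm{diag}(-1,-1,1)$. A half-turn $\sigma$ is \emph{adapted} to a ball $e$ if $\sigma e=e\rho$. The fixed set of a half-turn is a union of circles, and each fixed point is the center of small adapted balls of either orientation. So by the disc theorem, after conjugation by a diffeomorphism isotopic to the identity, a half-turn of a connected manifold is adapted to any given finite family of disjoint balls.

We also need Armstrong's theorem \cite{Ar}: if a discrete group acts properly on a simply connected manifold, then the orbit space is simply connected if and only if the group is generated by elements with fixed points.

\begin{lemma}\label{lem:hyper}
Every connected $A\in\cP$ has a half-turn $\sigma$ such that $A/\sigma$ is simply connected.
\end{lemma}

\begin{proof}
For spherical space forms this is Proposition \ref{prop:sph}(1). On $S^1\times S^2$ take $\sigma(z,x)=(\bar z,rx)$, where $r$ is a reflection of $S^2$. Every lift of $\sigma$ to $\R\times S^2$ has a fixed point, so Armstrong's theorem applies. In general, take the connected sum of these examples along adapted balls. The quotient is simply connected by van Kampen's theorem.
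\end{proof}

Let $S\subset M$ be an embedded $2$-sphere. Cutting along $S$ and capping off gives a manifold $X\in\cP$ with two disjoint balls $e_0,e_1$ of opposite orientations. Either $X$ is connected, or it has two components containing one ball each. We recover $M$ by deleting the interiors of the balls and attaching a \emph{tube} $S^2\times[0,1]$, with $(y,j)$ glued to $e_j(y)$. A diffeomorphism of $X$ that fixes both balls pointwise extends to $M$ by the identity on the tube.

Call an involution $\sigma$ of $X$ \emph{admissible} if it is a half-turn on each component and is adapted to both balls. Admissible involutions exist by Lemma \ref{lem:hyper}. Each one extends, by $\rho\times\id$ on the tube, to a half-turn $\wh\sigma$ of $M$. If $\sigma$ and $\sigma'$ are admissible, then $\sigma\sigma'$ fixes both balls pointwise and its extension is $\wh\sigma\wh{\sigma}'$. Hence
\begin{equation}\label{eq:pair}
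\text{the extension of $\sigma\sigma'$ to $M$ lies in $N$.}
\end{equation}

The \emph{twist} about $S$ is the diffeomorphism that is the identity off the tube and is given on the tube by a non-contractible loop in $\SO(3)$.

\begin{lemma}\label{lem:twist}
The twist about $S$ lies in $N$.
\end{lemma}

\begin{proof}
Let $u_t$ be the rotation about the first coordinate axis through an angle that increases from $0$ to $\pi$ and is constant near $t=0$ and $t=1$. Then $u_0$ and $u_1$ commute with $\rho$. So an admissible $\sigma$ has a second extension to a half-turn $\wt\sigma$ of $M$, given on the tube by $(y,t)\mapsto(u_t\rho u_t^{-1}y,t)$. We have $\rho u_t^{-1}\rho=u_t$. Therefore $\wt\sigma\wh\sigma$ is the identity off the tube and is $(y,t)\mapsto(u_t^2y,t)$ on it. This is the twist.
\end{proof}

Now let $\varphi_t$ be an isotopy of $X$ with $\varphi_0=\id$, with $\varphi_te_1=e_1$ for all $t$, and with $\varphi_1e_0=e_0$. The extension of $\varphi_1$ to $M$ is called a \emph{slide} along $S$. Its \emph{track} is the loop $\varphi_t(x)$, where $x=e_0(0)$. Either of the two balls may play the role of $e_0$.

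\begin{lemma}\label{lem:slide}
Every slide along $S$ lies in $N$.
\end{lemma}

\begin{proof}
Let $X_0$ be the component of $X$ containing $x$. By the isotopy extension theorem, the mapping class of a slide depends only on the homotopy class of the loop of balls $\varphi_te_0$ in $X_0\setminus e_1(B)$, and concatenating loops composes the slides. The space of balls oriented like $e_0$ is homotopy equivalent to the oriented frame bundle, and a loop in a fiber gives a power of the twist. Deleting a ball does not change the fundamental group. So by Lemma \ref{lem:twist}, a slide is determined modulo $N$ by the class of its track in $\pi_1(X_0,x)$, and it suffices to treat a set of generators of this group.

By Lemma \ref{lem:hyper}, choose an admissible $\sigma$ with $X_0/\sigma$ simply connected. We claim that $\pi_1(X_0,x)$ is generated by the loops
$$\alpha\cdot\overline{\sigma\alpha},$$
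where $\alpha$ is a path from $x$ to a fixed point of $\sigma$ and the bar denotes reversal.

To see this, let $G$ be the group of all lifts of $\id$ and $\sigma$ to the universal cover of $X_0$. By Armstrong's theorem, $G$ is generated by its non-trivial elements with fixed points. These are lifts of $\sigma$, and they are involutions. Let $s$ be the one fixing a chosen point $\wt x$ over $x$. The deck group, which has index two in $G$, is then generated by the products $s's$, where $s'$ runs over these involutions. Let $\wt\alpha$ be a path from $\wt x$ to a fixed point of $s'$. Then $\wt\alpha\cdot\overline{s'\wt\alpha}$ runs from $\wt x$ to $s's\wt x$ and projects to a loop of the stated form. This proves the claim.

Fix such an $\alpha$, with endpoint $x'$. Moving $x'$ along its fixed circle and then deforming $\alpha$, we may assume that $\alpha$ misses $e_1(B)$. Choose a small ball $e'$ centered at $x'$, oriented like $e_0$, with $\sigma e'=e'\rho$. Choose an isotopy $h_t$ of $X$, starting at the identity and fixing $e_1$, with $h_t(x)=\alpha(t)$ and $h_1e_0=e'$. Then $\sigma'=h_1^{-1}\sigma h_1$ is admissible. The isotopy
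$$\varphi_t=\sigma h_t^{-1}\sigma h_t$$
fixes $e_1$ and runs from $\id$ to $\sigma\sigma'$. Thus the extension of $\sigma\sigma'$ is a slide, and it lies in $N$ by \eqref{eq:pair}.

Finally we identify its track. The square $(r,t)\mapsto\sigma h_t^{-1}\sigma h_r(x)$ shows that the track is homotopic to $\alpha$ followed by the path $\sigma h_t^{-1}(x')$. The square $(r,t)\mapsto h_t^{-1}h_r(x)$ is constant on the diagonal, so the path $h_t^{-1}(x')$ is homotopic to $\overline\alpha$. Hence the track is homotopic to $\alpha\cdot\overline{\sigma\alpha}$.
\end{proof}

\begin{lemma}\label{lem:summand}
Suppose that $X=P\sqcup A$, where $P$ is a spherical space form containing $e_0$. Let $f$ be a diffeomorphism of $P$ that fixes $e_0$ pointwise. Then the extension of $f\sqcup\id_A$ to $M$ lies in $N$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:sph}(2) and (3), the group $\Mod^+(P)$ is generated by half-turns, and some half-turn $\sigma_0$ is isotopic to the identity. So $f$ is isotopic in $P$ to a product
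$$f'=(\sigma_1\sigma_0)\cdots(\sigma_m\sigma_0)$$
of pairs of half-turns. We may take all the $\sigma_i$ adapted to $e_0$, as this does not change their isotopy classes.

Choose a half-turn $\tau$ of $A$ adapted to $e_1$. Then $\sigma_i\sigma_0\sqcup\id_A=(\sigma_i\sqcup\tau)(\sigma_0\sqcup\tau)$, so the extension of $f'\sqcup\id_A$ lies in $N$ by \eqref{eq:pair}. The map $f^{-1}f'$ fixes $e_0$ and is isotopic to the identity of $P$. Its extension is therefore a slide, and Lemma \ref{lem:slide} applies.
\end{proof}

Write $M=P_1\cs\cdots\cs P_k\cs n(S^1\times S^2)$, where the $P_i\neq S^3$ are spherical space forms. We build $M$ from a $3$-sphere with $k+2n$ holes, denoted $\Sigma$, by attaching a punctured copy of each $P_i$ and $n$ handles $S^2\times[0,1]$.

McCullough \cite{Mc1} (see also \cite[Theorem 10.1]{Survey}) proved that $\Mod^+(M)$ is generated by four kinds of maps: diffeomorphisms supported in the attached pieces, interchanges of diffeomorphic summands, spins that exchange the two ends of a handle, and slides along the boundary spheres of $\Sigma$. Maps of the first three kinds carry $\Sigma$ to itself. So Lemma \ref{lem:slide} and the next lemma give $N=\Mod^+(M)$.

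\begin{lemma}\label{lem:perm}
If $f\in\Diff^+(M)$ and $f(\Sigma)=\Sigma$, then $f$ lies in $N$.
\end{lemma}

\begin{proof}
The permutation of the boundary spheres of $\Sigma$ induced by $f$ is a product of involutions $s$ of three types:
\begin{enumerate}
\item[(a)] exchanging the spheres of two summands $P_i$, $P_j$ that are diffeomorphic as oriented manifolds;
\item[(b)] exchanging the ends of one handle with the ends of another;
\item[(c)] exchanging the two ends of a single handle.
\end{enumerate}
We realize each such $s$ by a half-turn preserving $\Sigma$.

Start from a linear half-turn $\sigma$ of $S^3$. Choose an adapted ball for each sphere fixed by $s$, and a pair of balls exchanged by $\sigma$ for each pair of spheres exchanged by $s$. Attach each fixed $P_i$ using a half-turn of $P_i$. Attach each handle with fixed ends using $\rho\times\id$. In cases (a) and (b), attach two copies of the summand or handle and let $\sigma$ exchange them. In case (c), attach a tube to balls $e_0$ and $e_1=\sigma e_0\circ(-\id)$, and extend $\sigma$ over it by $(y,t)\mapsto(-y,1-t)$. By the disc theorem, the result can be identified with $(M,\Sigma)$, respecting the orientation and the labels of the boundary spheres.

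We may therefore assume that $f$ preserves each boundary sphere of $\Sigma$. By Cerf's theorem that $\Diff^+(S^3)$ is connected \cite{Ce}, we can then isotope $f$ to be the identity on $\Sigma$. Now $f$ is a product of maps supported in the attached pieces. Those supported in a $P_i$ lie in $N$ by Lemma \ref{lem:summand}. Those supported in a handle are isotopic to powers of a twist, again by Cerf's theorem, and so lie in $N$ by Lemma \ref{lem:twist}.
\end{proof}

This proves the first assertion of Theorem \ref{thm:gen}. For the second, note that every element of $\Or(3)$ of order four and determinant $-1$ is conjugate to
$$\omega=\begin{pmatrix}0&-1&0\\1&0&0\\0&0&-1\end{pmatrix}.$$
So each fixed point of an orientation-reversing diffeomorphism $f$ of order four, on a connected $3$-manifold, is the center of a ball $e$ with $fe=e\omega$.

\begin{lemma}\label{lem:four}
If $M$ has an orientation-reversing diffeomorphism, then it has one of order four with at least two fixed points.
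\end{lemma}

\begin{proof}
The conclusion passes to connected sums, by summing at fixed points. By the uniqueness of the oriented prime decomposition \cite{Mi}, $M$ is a connected sum of manifolds of three kinds: spherical space forms that have an orientation-reversing diffeomorphism, copies of $S^1\times S^2$, and manifolds $P\cs\overline P$ with $P$ spherical. Here $\overline P$ is $P$ with the opposite orientation.

The first kind is covered by Proposition \ref{prop:sph}(4). On $S^1\times S^2$ use $(z,y)\mapsto(\bar z,uy)$, where $u$ is a rotation through $\pi/2$.

For $P\cs\overline P$, start from the map $f(z,w)=(w,\bar z)$ of $S^3\subset\C^2$, which has order four and two fixed points. Its square is a half-turn. Choose a small ball $e$ to which $f^2$ is adapted, disjoint from $fe$. Attach $P$ at $e$, along a ball to which a half-turn $\sigma$ of $P$ is adapted, and attach a second copy of $P$ at $fe$. Extend $f$ by sending the first copy identically to the second, and the second to the first by $\sigma$. Since $f$ reverses orientation, the resulting manifold is $P\cs\overline P$.
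\end{proof}

Theorem \ref{thm:gen} is now proved, and with it Theorem \ref{thm:main} and Corollary \ref{cor:super}.

\section{Proof of Sharpness}

We first take $M=L_1\cs\cdots\cs L_k$ with $L_i=L(2\ell_i,q_i)$, as in Theorem \ref{thm:sharp}(1). Let $F\subset\fM(M)$ be the set of classes of metrics that have an orientation-reversing isometry. We will show that $F$ is disconnected, because such an isometry arranges the summands in a row.

We have $\pi_1(M)=C_1*\cdots*C_k$, with $C_i$ cyclic of order $2\ell_i$. Up to conjugacy, $C_i$ is the only subgroup of this order. Hence every diffeomorphism acts trivially on $H_1(M;\F_2)=\F_2^k$. Let $\varepsilon_i\in\F_2^k$ be the class of a generator of $C_i$.

Fix a three-element subset $I\subset\{1,\dots,k\}$. Let $M_I\to M$ be the double cover defined by the sum of the coordinates in $I$, and put
$$\Lambda=H_1(M_I;\Z)/\text{torsion},\qquad E=\{v\in\F_2^I : \textstyle\sum_{i\in I}v_i=0\}.$$

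Lift the decomposition of $M$ along $\partial\Sigma$ to $M_I$. There are two copies of $\Sigma$. The preimage of the punctured $L_i$ is connected and joins these two copies if $i\in I$, and it consists of two separate pieces if $i\notin I$. All pieces have finite fundamental group. So $\Lambda\cong\Z^2$ is the first homology of the dual graph.

The map $H_1(M_I;\Z)\to\F_2^k\to\F_2^I$ kills the homology of each piece, and it sends the cycle through the pieces over $L_a$ and $L_b$ to $\varepsilon_a+\varepsilon_b$. It therefore induces an isomorphism $\Lambda/2\Lambda\cong E$.

Every diffeomorphism $f$ of $M$ has two lifts to $M_I$. The deck transformation acts on $\Lambda$ by $-1$, because $H_1(M;\Q)=0$. So $f$ determines $A(f)\in\mathrm{GL}(\Lambda)$ up to sign. Since $f$ acts trivially on $E$, we have
\begin{equation}\label{eq:cong}
A(f)\equiv 1\pmod 2.
\end{equation}

\begin{lemma}\label{lem:trace}
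Let $f$ be an orientation-reversing isometry of a metric on $M$. Then $\Lambda=\Lambda_+\oplus\Lambda_-$, where $\Lambda_\pm$ has rank one and $A(f)$ acts on it by $\pm1$. If $f'$ is another orientation-reversing isometry of the same metric, then $A(f')=\pm A(f)$.
\end{lemma}

\begin{proof}
The map $f$ reverses the linking form of $M$. So it acts on the summand $\Z/\ell_1$ of $H_1(M;\Z)$ by a square root of $-1$, and hence $f^2\neq\id$.

Let $\wh f$ be either lift of $f$, and let $A$ be its action on $\Lambda$. An isometry of a connected manifold is determined by its derivative at a fixed point. Since $\wh f^{\,2}\neq\id$, that derivative is never a reflection. Its eigenvalues are therefore $-1$ and $e^{\pm i\theta}\neq1$, so every fixed point of $\wh f$ is isolated and has index $+1$. Thus the Lefschetz number of $\wh f$ is non-negative.

The isometry group is compact, so $A$ has finite order. By Poincar\'e duality, the trace of $\wh f$ on $H_2(M_I;\Q)$ is $-\tr A^{-1}=-\tr A$. The Lefschetz number is then $2-2\tr A$. Applying this to both lifts gives $|\tr A|\leq1$. The trace is even by \eqref{eq:cong}, so $\tr A=0$.

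Cayley--Hamilton now gives $A^2=-\det A$, while \eqref{eq:cong} gives $A^2\equiv1\pmod4$. Hence $\det A=-1$ and $A^2=1$. The integral idempotent $(1-A)/2$ yields the splitting.

Finally, $A(f)A(f')$ has finite order and determinant $1$, and it is congruent to $1$ modulo $2$. Its trace is even, and it is non-zero by the congruence modulo $4$ just used. So the trace is $\pm2$, and $A(f)A(f')=\pm1$.
\end{proof}

The images of $\Lambda_+$ and $\Lambda_-$ are distinct lines in $E$. We can thus write $I=\{a,b,c\}$ so that they are spanned by $\varepsilon_a+\varepsilon_b$ and $\varepsilon_b+\varepsilon_c$. The index $b$ is uniquely determined, and we denote it by $m_I(f)$.

By Lemma \ref{lem:trace}, $m_I(f)$ depends only on the metric. By \eqref{eq:cong}, it is unchanged when $f$ is conjugated by a diffeomorphism. So we obtain a function $m_I\colon F\to I$. It is locally constant, because every metric in a slice through $g$ has its isometry group contained in $I_g$.

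\begin{lemma}\label{lem:order}
The function $(m_I)_I$ takes at least $k!/2$ values on $F$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:sph}(4), each $L_i$ has an orientation-reversing isometry of order four with two fixed points. Choose a linear order on $\{1,\dots,k\}$, and join the $L_i$ in a chain in this order by connected sums at fixed points. This gives an orientation-reversing diffeomorphism $f$ of $M$ of order four. It preserves a psc metric, which defines a point of $F$.

Suppose that $I=\{a,b,c\}$, with $b$ between $a$ and $c$ in the chosen order. Let $S'$ and $S''$ be the connecting spheres on the two sides of $L_b$, with $S'$ on the side of $L_a$. They cut $M$ into three $f$-invariant pieces, each with connected preimage in $M_I$. The dual graph of the four lifted spheres consists of two circles with a common vertex. The circle $u$ crosses the lifts of $S'$, and the circle $v$ crosses the lifts of $S''$.

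Since $\Lambda$ has rank two and surjects onto the homology of this graph, $\Lambda=\Z u\oplus\Z v$. A lift of $f$ preserves each circle, so $\Z u$ and $\Z v$ are the two lattices $\Lambda_\pm$. The class $u$ is represented by the lift of a loop, based on $S'$, that runs through a generator of $C_a$ and then a generator of $C_b$. So its image in $E$ is $\varepsilon_a+\varepsilon_b$. Likewise $v$ maps to $\varepsilon_b+\varepsilon_c$. Thus $m_I(f)=b$.

A linear order is determined up to reversal by the middle element of each triple, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Write $\fM=\fM(M)$ and $\fMo=\fMo(M)$. The projection $p\colon\fMo\to\fM$ is the orbit map of an involution, and the closed set $F$ is the image of the fixed set. Let $j$ be the inclusion of $\fM\setminus F$ in $\fM$. We have the usual exact sequences of Smith theory,
$$0\to\F_2\to p_*\F_2\to j_!\F_2\to0,\qquad 0\to j_!\F_2\to\F_2\to\F_2|_F\to0.$$
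Both $\fM$ and $\fMo$ are metrizable and locally contractible, so their sheaf cohomology and singular cohomology agree.

The group $H^1(\fM;p_*\F_2)$ embeds in $H^1(\fMo;\F_2)$, which vanishes by Theorem \ref{thm:main}. So the two sequences give injections
$$H^0(F;\F_2)/\F_2\hookrightarrow H^1(\fM;j_!\F_2)\hookrightarrow H^2(\fM;\F_2),$$
where $H^0(F;\F_2)$ is the space of locally constant functions on $F$. By Lemma \ref{lem:order}, the left-hand side has dimension at least $k!/2-1$. Since $\fM$ is simply connected, $H^2(\fM;\F_2)=\mathrm{Hom}(\pi_2(\fM),\F_2)$. This proves the assertion.
\end{proof}

Now let $M=L(5,2)\cs P\cs(\RP^2\times S^1)$, as in Theorem \ref{thm:sharp}(2). Its orientation double cover is
$$\wh M=L(5,2)\cs\overline{L(5,2)}\cs P\cs\overline P\cs(S^1\times S^2).$$
Let $\tau$ be the deck transformation. The psc metrics on $M$ are the $\tau$-invariant psc metrics on $\wh M$, so $\cR^+(M)$ is non-empty and path-connected by \cite[Theorem 1.1]{ChLi}. The action on the $5$-torsion of $H_1(M;\Z)$ defines a locally constant homomorphism
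$$\theta\colon\Diff(M)\to(\Z/5)^\times/\{\pm1\}\cong\Z/2.$$

\begin{lemma}\label{lem:theta}
The homomorphism $\theta$ is onto, but it is trivial on the isometry group of every metric on $M$.
\end{lemma}

\begin{proof}
The orientation-reversing isometry of $L(5,2)$ from Proposition \ref{prop:sph}(4) acts on $\Z/5$ by a square root of $-1$, that is, by $\pm2$. It acts on some ball by $\omega$. Since $P\cs(\RP^2\times S^1)$ is non-orientable, the disc theorem provides a diffeomorphism of this manifold that also acts on a ball by $\omega$. The two maps combine to a diffeomorphism of $M$ on which $\theta$ is non-trivial.

Suppose that $\theta(f)\neq1$ for an isometry $f$. Every component of a compact Lie group contains an element of finite order, so we may assume that $f$ is periodic. Passing to an odd power, we may assume that its order is a power of two. This order is at least four, as $f$ acts on $\Z/5$ by $\pm 2$. The orientation-preserving lift $\wh f$ of $f$ to $\wh M$ has the same order and commutes with $\tau$.

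We apply the equivariant sphere theorem \cite{MY, Du} to the finite group $\langle\wh f,\tau\rangle$. It gives an invariant finite family of disjoint spheres in $\wh M$ whose complementary pieces become irreducible when capped off. By the uniqueness of prime decompositions, exactly two of the pieces are punctured Poincar\'e spheres, and the dual graph contains exactly one embedded circle $Z$. Collapsing $\wh M$ to the graph, and the graph to $Z$, gives an equivariant map $\wh M\to Z$ that induces an isomorphism on $H^1(\,\cdot\,;\Q)$.

We claim that $\tau$ fixes $Z$ pointwise. It does not act as a reflection, because $H^1(M;\Q)\neq0$. If it acted freely, then $\wh M\to M$ would be pulled back from the double cover of circles $Z\to Z/\tau$. Every torsion element of $\pi_1(M)$ would then preserve orientation, which is false for the generator of $\pi_1(\RP^2)$. This proves the claim.

The manifold $P$ has no orientation-reversing diffeomorphism (see \cite[Proposition 1.1]{Mc2}). So $\tau$ exchanges the two Poincar\'e pieces, and they are oppositely oriented. It follows that $\wh f$ preserves each of them and that neither lies on $Z$. Let $W$ be one of these pieces. The unique shortest path in the graph from $W$ to $Z$ is preserved by $\wh f$, so $\wh f$ preserves a boundary sphere of $W$.

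Finite group actions on $S^2$ are conjugate to linear ones, so we can extend $\wh f|_W$ over the capping balls. We obtain a periodic diffeomorphism of $P$ that has a fixed point and whose order is divisible by four. By Dinkelbach and Leeb \cite{DL}, it is conjugate to an isometry of the round metric on $P$. The isometry group of that metric is $\SO(3)$, acting transitively with stabilizer $A_5$ (see \cite{Mc2}). Since $A_5$ has no element of order four, we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
By Lemma \ref{lem:theta}, the group $\Z/2$ acts freely on the path-connected Hausdorff space $\cR^+(M)/\ker\theta$, with quotient $\fM(M)$. So $\fM(M)$ has a connected double cover.
\end{proof}

The only obstruction to simple connectivity that we have found comes from reversing the orientation of one summand. This suggests the following statement, which Theorem \ref{thm:main} confirms in the orientable case.

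\begin{conjecture}
If a closed connected $3$-manifold $M$ admits a psc metric, then $\pi_1(\fM(M))$ is a finite elementary abelian $2$-group.
\end{conjecture}

\begin{remark}
The classes in Theorem \ref{thm:sharp}(1) also come from orientation-reversing isometries. We do not know whether $\pi_2(\fMo(M))$ can be non-zero.
\end{remark}

\appendix

\section{Spherical space forms}

Regard $S^3$ as the group of unit quaternions. A pair $(a,b)\in S^3\times S^3$ acts on $S^3$ by $y\mapsto ayb^{-1}$, and this identifies $\SO(4)$ with $(S^3\times S^3)/\pm(1,1)$. Call $(a,b)$ \emph{imaginary} if $a$ and $b$ are both purely imaginary. In that case $a$ and $b$ are conjugate and $a^2=b^2=-1$, so $(a,b)$ is a half-turn of $S^3$.

Let $P=S^3/\Gamma$ be a spherical space form. Let $\Gamma^*\subset S^3\times S^3$ be the preimage of $\Gamma$, and let $K$ be the normalizer of $\Gamma^*$. Since $\Gamma$ acts freely, an imaginary pair in $K$ induces a half-turn of $P$. We use three known facts.
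\begin{itemize}
\item By the classification of space forms (see \cite[\S4]{Sc}), $\Gamma$ is generated by two elements, and after conjugation in $\Or(4)$ we may assume that $\Gamma^*\subset S^1\times S^3$.
\item The inclusion of the isometry group in $\Diff(P)$ is a bijection on components \cite{Mc2}. Thus $\Mod^+(P)=\pi_0(K/\Gamma^*)$.
\item If $P$ has an orientation-reversing diffeomorphism, then $P=L(p,q)$ with $q^2\equiv-1\pmod p$, where $p=1$ is allowed \cite[Proposition 1.1]{Mc2}.
\end{itemize}

Part (1) of the next proposition follows from the classical description of these manifolds as double branched covers \cite{Mo}, and the isometry in part (4) appears in \cite{Mc2}. We include short proofs of both.

\begin{proposition}\label{prop:sph}
Let $P$ be a spherical space form.
\begin{enumerate}
\item $P$ has a half-turn $\sigma$ such that $P/\sigma$ is simply connected.
\item $\Mod^+(P)$ is generated by half-turns.
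\item Some half-turn of $P$ is isotopic to the identity.
\item If $P$ has an orientation-reversing diffeomorphism, then it has an orientation-reversing isometry of order four with exactly two fixed points.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\gamma_i=(a_i,b_i)$, $i=1,2$, generate $\Gamma$. Choose an imaginary pair $s=(u,v)$ with $u$ orthogonal to $a_1,a_2$ and $v$ orthogonal to $b_1,b_2$. Conjugation by $s$ inverts $\gamma_1$ and $\gamma_2$, so $s\in K$. The pairs $\gamma_1s$ and $\gamma_2s$ are imaginary as well. Hence $\langle\Gamma,s\rangle$ is generated by elements with fixed points, and Armstrong's theorem applies.

(2) Let $L\subset S^1$ and $R\subset S^3$ be the two projections of $\Gamma^*$. Both contain $-1$. Let $H\subset K$ be generated by $\Gamma^*$, the identity component of $K$, and the imaginary pairs in $K$. We show that $H=K$. The normalizer in $S^3$ of a finite subgroup of $S^1$ is $S^3$ if the subgroup is central, and is $S^1\cup S^1j$ otherwise. Note that each of the sets $S^3$, $S^1$ and $S^1j$ contains an imaginary quaternion.

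If $R$ is cyclic, conjugate it into $S^1$. Then every component of $K$ is a product of two of these three sets, so it contains an imaginary pair. Thus $H=K$.

Suppose that $R$ is not cyclic. Its normalizer is finite, so the second projection $R'$ of $K$ is a finite group containing $R$. Every component of $K$ has the form $C\times\{b\}$, with $C$ one of the three sets above. Such a component lies in $H$ whenever $b$ is imaginary.

The group $R/\{\pm1\}$ is a non-cyclic finite subgroup of $\SO(3)$, so it contains an involution. Hence $\Gamma^*$ contains a pair $(z,h)$ with $h$ imaginary. Multiplying by this pair shows that the components with $b=1$ also lie in $H$. It remains to check that $R'$ is generated by $R$ and the imaginary elements of $R'$.

A non-cyclic finite subgroup of $\SO(3)$ is generated by its involutions unless it is tetrahedral. So the only case left is that $R'$ is the binary tetrahedral group and $R=Q_8$. In this case $R_1=\{b:(1,b)\in\Gamma^*\}$ is normal in $R'$. Moreover $R/R_1$ is cyclic, being a quotient of $L$. These two conditions force $R_1=Q_8$, and so $\Gamma^*=L\times Q_8$. But then $R'$ is the whole normalizer of $Q_8$, which is the binary octahedral group. So this case does not occur.

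(3) If $R\subset S^1$, then the torus $S^1\times S^1$ centralizes $\Gamma^*$ and contains the imaginary pair $(i,i)$. If $R$ is not cyclic, take $(z,h)\in\Gamma^*$ with $h$ imaginary, as above. The imaginary pair $(i,h)=(iz^{-1},1)(z,h)$ induces the same map of $P$ as $(iz^{-1},1)$. The latter lies in the circle $S^1\times\{1\}$, which centralizes $\Gamma^*$.

(4) Here $\Gamma$ is generated by $\gamma(z,w)=(\zeta z,\zeta^qw)$, where $\zeta=e^{2\pi i/p}$ and $q^2\equiv-1\pmod p$. The orientation-reversing isometry $f(z,w)=(w,\bar z)$ satisfies $f\gamma=\gamma^qf$, so it descends to $P$. Its square is complex conjugation, which is not in $\Gamma$. Thus $f$ has order four on $P$. At each fixed point its derivative is conjugate to $\omega$, so each fixed point has index $+1$. The Lefschetz number is $2$, so there are exactly two fixed points.
\end{proof}

\end{document}
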